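\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\FA}{\operatorname{FA}}
\newcommand{\HArea}{\operatorname{HArea}}
\newcommand{\Lk}{\operatorname{Lk}}

\begin{document}

\title{Homological Dehn functions of Leary's groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of the bounds of Brady, Kropholler and Soroko on the homological Dehn functions of Leary's groups $G_L(S)$. The proof uses only cellular chains, and it improves the upper bound $n^4\FA_L(n)$ to $n^3\FA_L(n)$. The same calculation recovers their uncountable family of groups of type $FP$ with quartic homological Dehn function, and hence their example with unsolvable word problem.
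\end{abstract}

\maketitle

\section{Introduction}

The word problem of a finitely presented group is governed by its Dehn function, which records the area needed to fill loops by disks. Filling $1$-cycles by $2$-chains instead gives the homological Dehn function $\FA_G$. This function makes sense for every group $G$ of type $FP_2$.

Bestvina and Brady \cite{BB} found groups of type $FP_2$ that are not finitely presented, and Leary \cite{Lea} found uncountably many. Leary's groups $G_L(S)$ depend on a finite flag complex $L$ and a set $S\subset\Z$. Brady, Kropholler and Soroko \cite[Th.\,1.2]{BKS} bounded their homological Dehn functions in terms of $L$ alone. We prove their theorem in the following sharper form.

\begin{theorem}\label{thm:main}
Let $L$ be a finite connected flag complex without local cut points, such that $H_1(L)=0$. Write $\FA_L$ for the homological Dehn function of $\pi_1(L)$. Let $S\subset\Z$ and $G=G_L(S)$. Then:
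\begin{enumerate}
\item $\FA_G(n)\preceq n^3\FA_L(n)$;
\item $\FA_G(n)\preceq n^2\FA_L(n^2)$;
\item $\FA_G(n)\succeq\FA_L(n)$, provided that $S\neq\Z$.
\end{enumerate}
\end{theorem}

In \cite{BKS}, part (1) has $n^4$ in place of $n^3$. We also reprove the two principal applications given there. The first shows that the exponent $3$ cannot be lowered in general.

\begin{theorem}\label{thm:quartic}
There is a flag complex $L$ such that, for every $S\subset\Z$, the group $G_L(S)$ has type $FP$ and homological Dehn function $\simeq n^4$. These groups fall into uncountably many quasi-isometry classes.
\end{theorem}

\begin{corollary}\label{cor:word}
Some group of type $FP$ has homological Dehn function $\simeq n^4$ and unsolvable word problem.
\end{corollary}

The group $G$ acts freely and cocompactly on a level set $Z$ in a CAT(0) cube complex $X$. The argument of \cite{BKS}, which is the only earlier proof known to us, fills a loop of $Z$ in $X$, repairs the filling in the vertex links, and pushes it into $Z$. For the lower bound it projects $Z$ to a link. We keep this outline. In \cite{BKS} it is carried out with normal cube paths, disk and annular diagrams, Lipschitz estimates for a pushing map and for a geodesic projection, and the Federer--Fleming deformation theorem. None of these is needed here.

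The main simplification is that we push only $1$-chains. Each corner of a square of $X$ determines a segment in $Z$, and the four segments belonging to one square are collinear and cancel. It follows that a loop in $Z$ is \emph{equal}, as a chain, to a sum of dilated cycles from the vertex links. What remains is to count these cycles. For the lower bound, the geodesic projection is replaced by a map on vertices.

Several ideas come from earlier work. Dilated copies of $L$ in a level set appear in \cite{BB} and, algebraically, in \cite{DL}. They underlie the quartic bound for Bestvina--Brady groups due to Dison \cite{Dis} and the pushing maps of Abrams, Brady, Dani, Duchin and Young \cite{ABDDY}. Our homomorphism $\P$ is a chain-level version of those maps. The flattening of a truncated square onto a segment is already visible in \cite[Sec.\,4]{BKS}. The lower bound $n^4$ adapts an example from \cite[I.2.5.2]{BRS}. Related recent work includes the classification of the Dehn functions of Bestvina--Brady groups \cite{CGM}, filling estimates for non-proper actions \cite{LW,SW}, and a preprint on sublevel sets in cube complexes \cite{Wei}. We do not use these results.

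The paper is arranged as follows. Section~\ref{sec:fa} contains two lemmas on filling functions. Section~\ref{sec:leary} states what we need about cube complexes and about Leary's construction. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bounds}, Theorem~\ref{thm:quartic} in Section~\ref{sec:quartic}, and Corollary~\ref{cor:word} in Section~\ref{sec:word}. Section~\ref{sec:remarks} ends with a question. No result of \cite{BKS} is assumed.

\section{Homological filling functions}\label{sec:fa}

All chains are cellular with integer coefficients, and $|\cdot|$ is the $\ell^1$-norm.

\begin{definition}
Let $Y$ be a connected polyhedral complex with $H_1(Y)=0$. For a $1$-cycle $z$ and a number $n$, put
\[
\HArea_Y(z)=\min\{|c| : \partial c=z\},\qquad \FA_Y(n)=\sup\{\HArea_Y(z): |z|\le n\}.
\]
Write $g\preceq g'$ if $g(n)\le Cg'(Cn+C)+Cn+C$ for some $C$ and all $n$. Write $g\simeq g'$ if also $g'\preceq g$. If a group $G$ acts freely, cellularly and cocompactly on $Y$, then $G$ has type $FP_2$, and its \emph{homological Dehn function} $\FA_G$ is the $\simeq$ class of $\FA_Y$.
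\end{definition}

We always represent this class by a non-decreasing function that is at least $n$. Every $1$-cycle $z$ is a sum of edge loops of total length $|z|$. In particular $\FA_Y$ is finite when $Y$ has an action as above, and a hyperbolic group has linear homological Dehn function.

The first lemma is standard; compare \cite{HM}.

\begin{lemma}\label{lem:model}
The class $\FA_G$ does not depend on $Y$.
\end{lemma}

\begin{proof}
Let $Y'$ be another choice. In degrees at most $2$, both chain complexes are partial resolutions of $\Z$ by finitely generated free $\Z G$-modules. So there are equivariant chain maps $\phi\colon C_*(Y)\to C_*(Y')$ and $\psi\colon C_*(Y')\to C_*(Y)$ in these degrees, and an equivariant map $\eta\colon C_1(Y)\to C_2(Y)$ with $z-\psi\phi z=\partial\eta z$ for each $1$-cycle $z$. These maps increase norms by a bounded factor. If $\phi z=\partial c$, then $z=\partial(\psi c+\eta z)$. Hence $\FA_Y\preceq\FA_{Y'}$, and the situation is symmetric.
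\end{proof}

The second is a form of superadditivity. The idea of moving the cycles apart is taken from \cite[Sec.\,2]{BKS}.

\begin{lemma}\label{lem:sum}
Let $Y$ be a connected simplicial complex with $H_1(Y)=0$ and a free cocompact simplicial group action. There is a constant $C$ such that any $1$-cycles $z_1,\dots,z_k$ with $\sum|z_i|\le N$ satisfy
\[
\textstyle\sum_i\HArea_Y(z_i)\le\FA_Y(N)+CN.
\]
\end{lemma}

\begin{proof}
If $Y$ is finite, then $\partial\colon C_2(Y)\to Z_1(Y)$ is a surjection onto a free abelian group of finite rank. A linear section of it gives $\HArea_Y(z)\le C|z|$.

If $Y$ is infinite, put $A=\sum\HArea_Y(z_i)$. Translate the $z_i$ so that their supports are pairwise more than $A$ apart, and let $c$ be a least filling of their sum. Then $|c|\le A$, so each component of the support of $c$ has diameter at most $A$ and meets at most one $z_i$. Thus $c$ contains disjoint fillings of all the $z_i$, and $A\le|c|\le\FA_Y(N)$.
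\end{proof}

\section{Cube complexes and Leary's construction}\label{sec:leary}

\subsection{Filling loops in CAT(0) cube complexes}

Let $X$ be a finite dimensional CAT(0) cube complex, not necessarily locally finite, and let $d$ be the edge-path metric on its vertices. We use two standard facts; see \cite{Sag} and \cite[Sec.\,3]{NR}.
\begin{itemize}
\item[(C1)] Each hyperplane separates $X$ into two halves and meets any cube in at most one midcube. The number of hyperplanes separating vertices $x$ and $y$ is $d(x,y)$.
\item[(C2)] If $x\ne y$, then the edges at $x$ whose hyperplanes separate $x$ from $y$ span a cube.
\end{itemize}

The next lemma is the usual contraction of a loop in a median graph (compare \cite{Che}), with a record of where the squares lie.

\begin{lemma}\label{lem:fill}
Let $\alpha$ be a closed edge path of length at most $n$ within distance $\rho$ of a vertex $o$. Then $\alpha=\partial(c_2+\dots+c_\rho)$ as a chain, where $c_j$ is a sum of at most $n$ oriented squares, each with vertices at distances $j$, $j-1$, $j-1$, $j-2$ from $o$.
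\end{lemma}

\begin{proof}
By (C1), the distances from $o$ of adjacent vertices differ by exactly $1$. If $\rho\le1$, then $\alpha$ lies in a tree and is the zero chain.

Let $\rho\ge2$. Delete all backtracks from $\alpha$, which does not change the chain. Each visit of $\alpha$ to a vertex at distance $\rho$ now uses two distinct edges leading towards $o$. By (C2) they span a square, whose fourth vertex is at distance $\rho-2$. Reroute $\alpha$ along the other two sides of each such square. This subtracts $\partial c_\rho$, preserves the length, and leaves a path within distance $\rho-1$ of $o$. Induct on $\rho$.
\end{proof}

\subsection{Leary's groups}

Let $L$ be a finite connected flag complex with universal cover $\widetilde L$. As in \cite[Def.\,6.2]{Lea}, $L$ has \emph{no local cut points} if it is not a point, every edge lies in a triangle, and every vertex link is connected. We assume this throughout.

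The spherical double $\S(L)$ has two vertices $s^+,s^-$ for each vertex $s$ of $L$. Its simplices are the simplices of $L$ with an arbitrary sign attached to each vertex. Forgetting signs retracts $\S(L)$ onto either of the two copies of $L$ with constant sign.

Let $A_L$ be the right-angled Artin group of $L$, and let $X_L$ be the universal cover of its Salvetti complex. The edges of $X_L$ are labelled by the vertices of $L$, and every vertex link is $\S(L)$. The homomorphism $A_L\to\Z$ sending each generator to $1$ has kernel $BB_L$. It extends to a height function $X_L\to\R$ that is affine on cubes.

Remove from $X_L/BB_L$ the vertices whose heights are not in $S$. The fundamental group of the resulting space is $G=G_L(S)$, and the completion of its universal cover is a cube complex $X$. It inherits edge labels and a $G$-invariant height function $f$.

\begin{theorem}[{Leary \cite[Prop.\,6.9, Cor.\,7.2, Secs.\,9 and 10]{Lea}}]\label{thm:leary}
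The cube complex $X$ is CAT(0), has dimension $\dim L+1$, and has the following properties.
\begin{itemize}
\item[(L1)] There is a cubical map $X\to X_L$ which preserves labels and heights, and which becomes a covering map when all vertices are removed.
\item[(L2)] The link $\Lk(x)$ of a vertex $x$ is $\S(L)$ if $f(x)\in S$, and $\S(\widetilde L)$ otherwise. The sign distinguishes upward from downward edges. Moreover $\pi_1(\S(L))\cong\pi_1(L)$, and $\S(\widetilde L)$ is the universal cover of $\S(L)$.
\item[(L3)] Each non-integer level set of $f$ is connected, and $G$ acts on it freely and cocompactly. If $L$ and $\widetilde L$ are acyclic, then these level sets are acyclic and $G$ has type $FP$.
\end{itemize}
\end{theorem}

We may subtract the same integer from all heights and from $S$. So we assume that $1\notin S$ whenever $S\ne\Z$. Put $Z=f^{-1}(\frac12)$. The $k$-cells of $Z$ are its intersections with $(k+1)$-cubes, so its $2$-cells are triangles and hexagons.

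\subsection{Sheets}

For a full subcomplex $K\subset L$, a \emph{copy of $X_K$} is an $A_L$-translate of the subcomplex $X_K\subset X_L$.

\begin{lemma}\label{lem:lift}
Let $K\subset L$ be full, simply connected and without local cut points. Then every copy of $X_K$ lifts to an embedded subcomplex of $X$. The lift can be prescribed on any one cube of positive dimension.
\end{lemma}

\begin{proof}
The complex $X_K$ is simply connected, and so are its vertex links $\S(K)$, by (L2) for $K$. By van Kampen's theorem, $X_K$ stays simply connected when its vertices are removed. It therefore lifts through the covering (L1). The lift extends over the vertices because their links are connected. It is injective because it is a section.
\end{proof}

If $K$ is a triangle, then $X_K$ is $\R^3$ with its standard cubing. Following \cite{BB,Lea}, we call its lifts \emph{sheets}. Every $3$-cube of $X$ lies in a sheet. So does every square $Q$, since each edge of $L$ lies in a triangle.

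Let $\Pi(Q)$ be the plane parallel to two axes that contains $Q$ in such a sheet. It does not depend on the sheet. Indeed, it is a lift of a plane in $X_L$ determined by $Q$, and lifts of a plane with its vertices removed are unique by (L1). On sheets and planes, $f$ is the sum of the coordinates plus an integer.

\section{Pushing corners and the bounds on $\FA_G$}\label{sec:bounds}

\subsection{The pushing homomorphism}

For a vertex $x$ of a square $Q$, the \emph{corner} of $Q$ at $x$ is the segment joining the midpoints of the two sides of $Q$ at $x$. Let $W$ be the graph formed by all corners. The corners at $x$ are the edges of $\Lk(x)$, so
\[
C_1(W)=\textstyle\bigoplus_x C_1(\Lk(x)).
\]
Every edge of $Z$ is a corner at a vertex of height $0$ or $1$, so $C_1(Z)\subset C_1(W)$. The four corners of an oriented square $Q$ form a cycle $m(Q)$. We extend $m$ linearly to a map $C_2(X)\to C_1(W)$.

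\begin{definition}
Let $\kappa$ be a corner of $Q$, directed from the side $e$ to the side $e'$. The plane $\Pi(Q)$ meets $Z$ in a straight line made of edges of $Z$. Prolong $e$ and $e'$ within $\Pi(Q)$ until they meet this line, at vertices $z$ and $z'$ of $Z$. Let $\P(\kappa)$ be the path along the line from $z$ to $z'$. This defines a homomorphism $\P\colon C_1(W)\to C_1(Z)$.
\end{definition}

For a vertex $x$ of $X$, put $h(x)=\max\{f(x),\,1-f(x)\}$.

\begin{lemma}\label{lem:push}
The homomorphism $\P$ has the following properties.
\begin{enumerate}
\item It is the identity on $C_1(Z)$.
\item $\P(m(Q))=0$ for every square $Q$.
\item For each oriented triangle $\tau$ of $\Lk(x)$ there is a $2$-chain $T(x,\tau)$ in $Z$, lying in the sheet through the $3$-cube of $\tau$, such that
\[
\P(\partial\tau)=\partial T(x,\tau)\qquad\text{and}\qquad \tfrac12h(x)^2\le|T(x,\tau)|\le3h(x)^2.
\]
\end{enumerate}
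\end{lemma}

\begin{proof}
If $\kappa$ lies in $Z$, then $z$ and $z'$ are its endpoints. This gives (1). The chain $\P(m(Q))$ is a closed path in a line, which gives (2).

For (3), put $h=h(x)$ and take $x$ as the origin of the sheet. After reversing all three axes if necessary, $Z$ meets the sheet in the plane $y_1+y_2+y_3=h-\frac12$. The positive orthant cuts a triangle from this plane, and $\P(\partial\tau)$ is its perimeter. This triangle is tiled by the slices of the cubes $(i,j,k)+[0,1]^3$ with $i,j,k\ge0$ and $h-3\le i+j+k\le h-1$. There are at least $h(h+1)/2$ and at most $3h^2$ such cubes.
\end{proof}

\subsection{The upper bound}

Assume that $H_1(L)=0$. By (L2), both $\S(L)$ and $\S(\widetilde L)$ have trivial first homology. Let $\Phi(N)$ be the largest value of $\sum\HArea(z_i)$ over finite families of $1$-cycles $z_i$, each lying in $\S(L)$ or in $\S(\widetilde L)$, with $\sum|z_i|\le N$.

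By its definition, $\Phi$ is non-decreasing and superadditive. The complex $\S(L)$ is finite, and $\pi_1(L)$ acts freely and cocompactly on $\S(\widetilde L)$. So Lemmas~\ref{lem:model} and~\ref{lem:sum} give a constant $C$ with
\begin{equation}\label{eq:phi}
\Phi(N)\le C\FA_L(CN)\qquad(N\ge1).
\end{equation}

\begin{theorem}\label{thm:upper}
We have $H_1(Z)=0$ and $\FA_Z(n)\le3n^3\Phi(5n)$.
\end{theorem}

\begin{proof}
The bound is superadditive in $n$, so it suffices to fill an edge loop $\gamma$ in $Z$ of length $n\ge2$.

Subdivide the edges of $X$ at their midpoints. Let $\theta$ be the homomorphism that replaces a corner at $x$ by the two half-edges joining its endpoints through $x$. Then $\theta m(Q)=\partial Q$. Identify the vertices of $\Lk(x)$ with the half-edges leaving $x$. The restriction of $\theta$ to $C_1(\Lk(x))$ then becomes the boundary map of $\Lk(x)$. Distinct vertices have distinct half-edges, so
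\begin{equation}\label{eq:ker}
\ker\theta=\textstyle\bigoplus_x Z_1(\Lk(x)).
\end{equation}

Let $\gamma$ consist of corners at the vertices $x_1,\dots,x_n$, in cyclic order. Consecutive corners share the midpoint of an edge, so consecutive $x_i$ are equal or are the two ends of that edge. Hence $\theta\gamma$ is, as a chain, a closed edge path of length at most $n$ through the $x_i$. This path stays within distance $\rho=\lfloor n/2\rfloor$ of $o=x_1$.

Lemma~\ref{lem:fill} gives $c=c_2+\dots+c_\rho$ with $\partial c=\theta\gamma$. Thus $\theta(\gamma-m(c))=0$, and by \eqref{eq:ker},
\[
\gamma-m(c)=\textstyle\sum_x\zeta_x,\qquad\text{where $\zeta_x$ is a $1$-cycle in $\Lk(x)$.}
\]
Applying $\P$ and Lemma~\ref{lem:push}(1),(2), we obtain
\begin{equation}\label{eq:key}
\gamma=\textstyle\sum_x\P(\zeta_x).
\end{equation}

Only vertices with $d(o,x)\le\rho$ occur in this sum. Since $f(o)\in\{0,1\}$, they satisfy $h(x)\le\rho+1\le n$. Fill $\zeta_x$ in $\Lk(x)$ and replace each triangle $\tau$ of the filling by $T(x,\tau)$. This shows that $\P(\zeta_x)$ bounds a chain in $Z$ of norm at most $3n^2\HArea_{\Lk(x)}(\zeta_x)$.

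Now group the vertices by their distance $j$ from $o$. The loop $\gamma$ has $n$ corners in all. Each square of $c_j$, $c_{j+1}$ or $c_{j+2}$ has respectively $1$, $2$ or $1$ corners at distance $j$, and the other squares of $c$ have none. Therefore
\[
\sum_{d(o,x)=j}|\zeta_x|\le5n,\qquad\text{and so}\qquad\sum_{d(o,x)=j}\HArea_{\Lk(x)}(\zeta_x)\le\Phi(5n).
\]
There are $\rho+1\le n$ values of $j$. By \eqref{eq:key}, $\gamma$ bounds a chain of norm at most $3n^2\cdot n\cdot\Phi(5n)$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
If $H_1(L)=0$ and $S\ne\Z$, then $\FA_{\widetilde L}(n)\le4\FA_Z(n)$.
\end{theorem}

\begin{proof}
Choose a vertex $v$ of height $1$. Since $1\notin S$, the downward edges at $v$ span a copy $D$ of $\widetilde L$ in $\Lk(v)=\S(\widetilde L)$. The edges of $D$ are corners lying in $Z$, so $D^{(1)}\subset Z^{(1)}$.

A vertex of $Z$ is the midpoint of an edge $e$ of $X$. Send it to an edge $r(e)$ at $v$ whose hyperplane separates $v$ from an endpoint of $e$. If $e$ contains $v$, take $r(e)=e$. Otherwise take the first edge of a geodesic from $v$ to an endpoint of $e$. We regard $r(e)$ as a vertex of $\Lk(v)$.

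We claim that $r$ sends the vertices of any cell of $Z$ into a simplex of $\Lk(v)$. Let the cell be a slice of the cube $B$. Let $y$ be the vertex of $B$ that is separated from $v$ by every hyperplane crossing $B$. Any other hyperplane has all of $B$ on one side. So a hyperplane that separates $v$ from some vertex of $B$ also separates $v$ from $y$. The claim now follows from (C2).

Cut each hexagon of $Z$ into four triangles by diagonals. By the claim, $r$ extends to a simplicial map from the subdivided $2$-skeleton of $Z$ to $\Lk(v)$. Compose it with the retraction $\Lk(v)\to D$ that forgets signs. The composite fixes $D^{(1)}$ and sends each $2$-cell of $Z$ to a chain of norm at most $4$. Hence $\HArea_D(z)\le4\HArea_Z(z)$ for every $1$-cycle $z$ in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (L3), Theorem~\ref{thm:upper} and Lemma~\ref{lem:model}, we have $\FA_G\simeq\FA_Z$. Superadditivity of $\Phi$ gives
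\[
\FA_Z(n)\le3n^3\Phi(5n)\le3n^2\Phi(5n^2).
\]
Parts (1) and (2) follow from \eqref{eq:phi}. Part (3) is Theorem~\ref{thm:lower}, since $\FA_{\widetilde L}\simeq\FA_L$.
\end{proof}

\section{A family with quartic filling function}\label{sec:quartic}

As in \cite[Sec.\,5]{BKS}, we build $L$ from an acyclic small cancellation complex and a particular disk. Put
\[
I=\{1\}\cup\{\pm3,\pm4,\dots,\pm50\},\qquad J=\{-1,2\}\cup\{\pm51,\pm52,\dots,\pm98\}.
\]
Let $Y$ be the presentation complex of
\[
\Big\langle\, s,t\ \Big|\ \prod_{k\in I}st^k,\ \ \prod_{k\in J}st^k\,\Big\rangle,
\]
where the products are taken in increasing order of $k$.

\begin{lemma}\label{lem:Y}
The complex $Y$ is acyclic and aspherical, and $\pi_1(Y)$ is a non-trivial hyperbolic group.
\end{lemma}

\begin{proof}
The exponent sums of the relators are $(97,1)$ and $(98,1)$. Their determinant is $-1$, so $Y$ is acyclic.

Each subword $st^ks$ occurs at only one position in the cyclic relators and their inverses. So neither relator is a proper power, and a piece contains at most one letter $s^{\pm1}$. Pieces thus have length at most $197$, while both relators have length greater than $2000$. The presentation therefore satisfies $C'(1/6)$. Such a presentation without proper powers is aspherical \cite[Th.\,13.3]{Ols}. It also satisfies Dehn's algorithm \cite[Ch.\,V]{LS}, so the group is hyperbolic and $s\ne1$.
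\end{proof}

Let $F$ be the following flag complex, taken from \cite[I.2.5.2]{BRS}. Start with a path $a,v_1,v_2,a'$. Join each of two new vertices $w,w'$ to all four of its vertices. Then join a vertex $b$ to $a,w,a'$, and a vertex $b'$ to $a,w',a'$. The result is a disk whose boundary is the full $4$-cycle $a,b,a',b'$. The triangle $\sigma=\{v_1,v_2,w\}$ is disjoint from the boundary.

Take the wedge of $F$ with a flag triangulation of $Y$. By \cite[Lem.\,6.3]{Lea}, this wedge is a full subcomplex of a finite $2$-dimensional flag complex $L$ without local cut points, and the inclusion is a homotopy equivalence. In particular $L$ and $\widetilde L$ are acyclic.

\begin{theorem}\label{thm:n4}
For this $L$ and every $S\subset\Z$, we have $\FA_{G_L(S)}(n)\simeq n^4$.
\end{theorem}

\begin{proof}
Since $\pi_1(L)$ is hyperbolic, Theorem~\ref{thm:main}(1) gives the upper bound. By (L3), the $2$-complex $Z$ is acyclic, so each $1$-cycle in $Z$ has exactly one filling. We exhibit a short cycle whose filling is large.

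Fix $n\ge3$. Lift a copy of $X_F$ to $X$ by Lemma~\ref{lem:lift}. Identify its vertices with $A_F$ so that the identity has height $-n$. The subgroups $\langle a,a'\rangle$ and $\langle b,b'\rangle$ are free and generate their direct product. Hence the reduced words
\[
u=a^n(a'^{-1}a)^na'^{-n},\qquad u'=b^n(b'^{-1}b)^nb'^{-n}
\]
span an embedded $4n\times4n$ rectangle $R$. Its vertices are $x_{ij}=u_iu'_j$, where $u_i$ and $u'_j$ are the prefixes of lengths $i$ and $j$.

Let $\epsilon_i$ be the exponent sum of $u_i$. It rises from $0$ to $n$, alternates between $n$ and $n-1$ for $n\le i\le3n$, and then falls to $0$. We have $f(x_{ij})=\epsilon_i+\epsilon_j-n$, so $f\le0$ on $\partial R$.

Orient $R$. At an interior vertex $x$, the four corners of $R$ form a cycle $\lambda_x$ in $\Lk(x)$. Put
\[
\gamma=\sum_{x\in R,\ f(x)\ge1}\P(\lambda_x).
\]

\emph{Claim 1. We have $|\gamma|\le32n$.}
Collect the terms square by square. A square $Q$ that misses $Z$ contributes $0$ or $\P(m(Q))=0$. If $Q$ meets $Z$, then $Q\cap Z$ is a corner $\kappa$ of $m(Q)$. In this case $Q$ contributes $\P(\kappa)=\kappa$ or $\P(m(Q)-\kappa)=-\kappa$. So it suffices to count the squares that meet $Z$.

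For the square $[i,i+1]\times[j,j+1]$, put $k=\min(\epsilon_i,\epsilon_{i+1})$ and $l=\min(\epsilon_j,\epsilon_{j+1})$. This square meets $Z$ exactly when $k+l\in\{n-1,n\}$. As $n\ge3$, one of $k,l$ is then at most $n-2$. Each value $k\le n-2$ arises from at most two indices $i$. So each of the $4n$ indices $j$ gives at most $4$ such squares with $k\le n-2$. The same holds with the roles of $i$ and $j$ exchanged, which proves the claim.

\emph{Claim 2. The chain $\gamma$ has a filling of norm at least $\frac12(2n+1)^2(n-2)^2$.}
At a vertex $x$ of $X_F$, the upward and downward edges with a given label lie on the same grid line. So the image under $\P$ of a corner of $X_F$ at $x$ depends only on the labels of its two sides.

Let $x=x_{ij}$ be an interior vertex. If $i$ or $j$ lies outside $[n,3n]$, then two opposite edges of $R$ at $x$ have the same label, and the terms of $\P(\lambda_x)$ cancel in pairs. Otherwise the labels around $x$ read $a,b,a',b'$, up to direction. In that case $\P(\lambda_x)=\pm\partial\sum_\tau T(x,\tau)$, where $\tau$ runs over the coherently oriented triangles of $F$, viewed among the downward edges at $x$.

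There are $(2n+1)^2$ vertices of the second kind, each of height at least $n-2\ge1$. Summing over them, we get
\[
\gamma=\partial\sum_x\pm\sum_\tau T(x,\tau).
\]
The cells of $T(x,\tau)$ are slices of cubes with label set $\tau$, so terms with different $\tau$ have no cell in common. The chain $T(x,\sigma)$ lies in the sheet with vertex set $x\langle v_1,v_2,w\rangle$. These sheets are pairwise disjoint, because $\langle a,a',b,b'\rangle\cap\langle v_1,v_2,w\rangle=1$ in $A_F$. Hence no cell of any $T(x,\sigma)$ is cancelled, and Lemma~\ref{lem:push}(3) proves the claim.

Since fillings are unique, $\FA_Z(32n)\ge\frac12(2n+1)^2(n-2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
Take $L$ as above. Each $G_L(S)$ has type $FP$ by (L3), and its homological Dehn function is quartic by Theorem~\ref{thm:n4}. Kropholler, Leary and Soroko \cite[Th.\,1.1]{KLS} proved that, for any finite connected flag complex $L$ that is not simply connected, the groups $G_L(S)$ form continuously many quasi-isometry classes. This applies here by Lemma~\ref{lem:Y}.
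\end{proof}

\section{The word problem}\label{sec:word}

The deduction is the counting argument of \cite[Sec.\,6]{BKS}.

\begin{proof}[Proof of Corollary~\ref{cor:word}]
An algorithm that solves the word problem of a finitely generated group determines that group up to isomorphism, and there are countably many algorithms. So all but countably many of the isomorphism types in Theorem~\ref{thm:quartic} have unsolvable word problem.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} determines $\FA_{G_L(S)}$ for $S\ne\Z$ whenever $n^3\FA_L(n)\simeq\FA_L(n)$, for instance when $\FA_L$ is an iterated exponential. We have not revisited the other results of \cite{BKS}, such as quasi-isometry invariance and the exact criterion for solvability of the word problem.

In Theorem~\ref{thm:upper}, a factor $n^2$ comes from dilating triangles and a factor $n$ from the number of spheres about $o$. Section~\ref{sec:quartic} shows that both can be necessary when $\FA_L$ is linear. We do not know whether this persists for larger functions.

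\begin{question}
Is there a complex $L$ as in Theorem~\ref{thm:main} with $\FA_L(n)\simeq n^2$, and a set $S$, such that $\FA_{G_L(S)}(n)\simeq n^5$?
\end{question}

\end{document}
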